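\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cZ{\mathcal Z}
\def\fM{\mathfrak M}
\def\fP{\mathfrak P}
\def\vv{\mathbf v}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\wt}{\widetilde}
\newcommand{\HK}{hyper-K\"ahler }

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

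\title[A counterexample to a question of Donagi and Markman]{O'Grady's blow-up and a question of Donagi and Markman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donagi and Markman asked whether the symplectic form on the relative Picard variety of a Lagrangian submanifold extends to a symplectic form on its closure in the moduli space of sheaves. We show that the answer is negative. The counterexample is a smooth Lagrangian surface in the Hilbert square of a very general K3 surface of any degree at least four, and it works for every polarization. In degree two, the same construction identifies the general point of the exceptional divisor of O'Grady's tenfold with a stable sheaf on the Hilbert square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a projective \HK manifold and let $Z\subset X$ be a smooth Lagrangian subvariety. The smooth deformations of $Z$ in $X$ form a family $\cZ\to U$ over a smooth connected base of dimension $h^{1,0}(Z)$. Donagi and Markman \cite[Theorem 8.1]{DM} showed that the relative Picard variety $\Pic^0(\cZ/U)$ is symplectic, and that its projection to $U$ is a Lagrangian fibration.

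A line bundle on $Z$ is a stable sheaf on $X$ for any polarization $\omega$. Hence $\Pic^0(\cZ/U)$ sits in the moduli space $\fM_\omega$ of Gieseker semistable sheaves with Mukai vector $v(\cO_Z)$, as an open subset of the smooth locus. We denote by
\[
\fP_\omega\subset\fM_\omega
\]
its closure, with the reduced structure. If $X$ is a K3 surface, Mukai's theorem \cite{Muk} says that the symplectic form extends to all stable sheaves and stays non-degenerate. Donagi and Markman asked what happens in higher dimension. We use the formulation of \cite[Introduction]{Bot24}; see also \cite{BMS} for a recent account.

\medskip
\noindent\textbf{Question.} Does the symplectic structure of $\Pic^0(\cZ/U)$ extend to $\fP_\omega$?
\medskip

A positive answer would turn every moving Lagrangian submanifold into a compact symplectic moduli space. The question is therefore basic for the search for \HK varieties among moduli spaces of sheaves, pursued in \cite{Mar,Bot22}.

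The main evidence comes from the surface of lines of a cubic threefold, inside the variety of lines of a cubic fourfold. In \cite{Bot22} a degeneration of this surface is used to construct stable bundles whose moduli space has a component birational to a manifold of type OG10. In \cite[Theorem 1.1]{Bot24} it is proved that, for a general cubic and any polarization, $\fP_\omega$ is a smooth connected component of $\fM_\omega$, isomorphic to the \HK manifold of \cite{LSV}. In other examples symplectic compactifications have been obtained from the minimal model program \cite{Sac,LLX}, without a comparison with $\fP_\omega$.

\subsection{Main results}
Let $S$ be a K3 surface with $\Pic(S)=\Z H$, where $H$ is ample of degree $d=H^2$. For a smooth curve $C\in|2H|$ we consider the Lagrangian surface
\[
Z\coloneqq\Sym^2C\ \subset\ X\coloneqq S^{[2]}.
\]
The variety $\fP_\omega$ has dimension $4d+2$.

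\begin{Thm}\label{thm:main}
Assume $d\ge4$, and let $\omega$ be any polarization on $X$. There is a prime divisor $D\subset\fP_\omega$ with the following properties.
\begin{enumerate}
\item A general point of $D$ is a stable sheaf and a smooth point of $\fP_\omega$.
\item The top exterior power of any algebraic symplectic form on $\Pic^0(\cZ/U)$, in particular of the Donagi--Markman form, vanishes to order $d-2$ along $D$.
\item The divisor $D$ lies in a second irreducible component of $\fM_\omega$.
\end{enumerate}
In particular, the smooth locus of $\fP_\omega$ carries no algebraic symplectic form, and neither $\fP_\omega$ nor its normalization is a symplectic variety.
\end{Thm}

Thus the failure occurs for a very general K3 surface, and no change of polarization removes it.

The divisor $D$ has a simple origin. Let $M$ be the moduli space of semistable sheaves on $S$ with Mukai vector $\vv=(0,2H,-2d)$. Its general point is a line bundle of degree zero on a curve $C\in|2H|$, so $M$ is birational to $\fP_\omega$. Since $\vv$ is divisible by two, $M$ is singular along the locus $\Sigma$ of strictly semistable sheaves. Let $\wt M\to M$ be the blow-up of $\Sigma$ with its reduced structure, and let $\wt\Sigma\subset\wt M$ be the exceptional divisor over the general point of $\Sigma$.

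\begin{Thm}\label{thm:blowup}
For every $d\ge2$ and every polarization $\omega$, the birational map $\wt M\dashrightarrow\fP_\omega$ is an isomorphism in a neighborhood of a general point of $\wt\Sigma$. The image of such a point is a stable sheaf.
\end{Thm}

If $d=2$, then $\wt M$ is O'Grady's \HK tenfold \cite{OG,LS}, and we obtain a modular description of the general point of its exceptional divisor. If $d\ge4$, the blow-up is not crepant, and this gives Theorem \ref{thm:main}.

The proof has three steps.
\begin{enumerate}
\item The McKay correspondence, applied to $F\boxtimes F$, attaches a sheaf $\Phi(F)$ on $X$ to every pure one-dimensional sheaf $F$ on $S$. For a general point $F_1\oplus F_2$ of $\Sigma$, this sheaf has three summands, and it is unstable for every polarization.
\item An elementary modification replaces it by a stable sheaf. The result remembers the direction along which one approaches $\Sigma$.
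\item We use the inverse of the McKay correspondence to show that $\fP_\omega$ has exactly one branch at this stable sheaf, and that the branch is smooth.
\end{enumerate}
The squaring construction is not new. It is applied to vector bundles in \cite{OG22,Mar}, and to line bundles on curves of $|2H|$, for $d=2$, in \cite{Bot22}. The local description of $M$ and the idea of blowing up $\Sigma$ are O'Grady's \cite{OG}, and the modification is Langton's \cite{Lan}. Our contribution is to show that stability on $S^{[2]}$ forces O'Grady's blow-up.

We also point out what is not achieved here. We do not obtain a new \HK manifold. The restriction $H^2(X,\C)\to H^2(Z,\C)$ has rank two, so $Z$ is not atomic \cite[Theorem 1.8]{Bec}, and we do not decide the question for atomic Lagrangians. Finally, by Theorem \ref{thm:main}(3) the points of $D$ are singular points of the ambient scheme $\fM_\omega$. We do not know whether the form can degenerate at a smooth point of $\fM_\omega$.

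\subsection{Structure of the paper}
In Section \ref{sec:square} we define $\Phi$ and explain how to recover $F$ from $\Phi(F)$. Section \ref{sec:numerical} contains the computation of Hilbert polynomials. In Section \ref{sec:construction} we construct the sheaves parametrized by $D$ and prove that they are stable. In Section \ref{sec:reduction} we realize them as limits of line bundles on smooth Lagrangians. The two theorems are proved in Section \ref{sec:moduli}.

\medskip
\noindent\textbf{Notation and conventions.}
We work over $\C$, and local statements refer to the analytic topology. A sheaf on a subvariety is identified with its pushforward. We write $\NS(X)=\Z h\oplus\Z\delta$, where $h$ is induced by $H$ and $2\delta$ is the class of the divisor of non-reduced subschemes. If $F$ is a line bundle on a smooth curve $\Gamma$, then $F^{(2)}$ is the line bundle on $\Sym^2\Gamma$ obtained by descending $F\boxtimes F$.

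The variety $M$ is irreducible and normal of dimension $4d+2$, and its stable locus is symplectic \cite{Muk,KLS}. We denote by $M^\circ\subset M$ the dense open set of line bundles on smooth curves.

\section{Squaring sheaves on a K3 surface}\label{sec:square}

\subsection{The construction}
Let $q=(q_1,q_2)\colon Y\to S\times S$ be the blow-up of the diagonal, with exceptional divisor $E$, and let $p\colon Y\to X$ be the natural double cover. Then $p_*\cO_Y=\cO_X\oplus\cO_X(-\delta)$ and $p^*\cO_X(\delta)=\cO_Y(E)$. For a pure one-dimensional sheaf $F$ on $S$ we set
\[
\Phi(F)\coloneqq\bigl(p_*(q_1^*F\otimes q_2^*F)\bigr)^-\otimes\cO_X(\delta),
\]
where the superscript denotes the anti-invariant part for the exchange of the factors. The same formula makes sense in families.

\begin{Lem}\label{lem:flat}
Let $\cF$ be a flat family of pure one-dimensional sheaves on $S$ over a base $T$. Then $\Phi(\cF)$ is flat over $T$, and its formation commutes with base change. Its fibers are Cohen--Macaulay of dimension two. Moreover $Lq^*(F\boxtimes F)=q^*(F\boxtimes F)$ for every fiber $F$ of $\cF$.
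\end{Lem}

\begin{proof}
Locally $\cF$ has a free resolution $0\to V_1\to V_0$ which remains a resolution on every fiber. The complex $q_1^*V_\bullet\otimes q_2^*V_\bullet$ has length two, and its cokernel is $q_1^*\cF\otimes q_2^*\cF$. If $F$ is a fiber with support $\Gamma$, the corresponding complex on $Y$ is exact outside $q^{-1}(\Gamma\times\Gamma)$, which has codimension two. By the acyclicity lemma it is a resolution.

Hence $q_1^*\cF\otimes q_2^*\cF$ is flat over $T$ with Cohen--Macaulay fibers, and the last assertion holds. Flatness, the Cohen--Macaulay property and compatibility with base change are preserved by finite pushforward and by taking direct summands.
\end{proof}

\begin{Lem}\label{lem:smoothcurve}
If $F$ is a line bundle on a smooth curve $\Gamma\subset S$, then $\Phi(F)\cong F^{(2)}$.
\end{Lem}

\begin{proof}
The strict transform of $\Gamma\times\Gamma$ in $Y$ is isomorphic to $\Gamma\times\Gamma$, and it is the preimage of $\Sym^2\Gamma$ under $p$. Restriction to it gives a surjection $\Phi(F)\to F^{(2)}$, which is an isomorphism outside $p(E)$.

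Choose coordinates $(x,y)$ on $S$ with $\Gamma=\{y=0\}$, and trivialize $F$. If $e$ is an anti-invariant local equation of $E$, then $p_*\cO_Y=\cO_X\oplus e\cO_X$. In the chart where $e=y_1-y_2$, the ideal $(y_1,y_2)$ contains $e$, so $\Phi(F)$ vanishes. In the chart where $e=x_1-x_2$ and $y_1-y_2=ez$, this ideal is $(y_1+y_2,ez)$. The anti-invariant part of the quotient is then $e\cdot\cO_X/(y_1+y_2,z)$, a line bundle on $\Sym^2\Gamma$. So the surjection is an isomorphism everywhere.
\end{proof}

A smooth curve $C\in|2H|$ has genus $2d+1$, so $\Pic^0(\cZ/U)$ has dimension $4d+2$. By Lemma \ref{lem:smoothcurve} we get an injective morphism
\begin{equation}\label{eq:open}
\Phi\colon M^\circ\to\Pic^0(\cZ/U)
\end{equation}
between smooth irreducible varieties of the same dimension. It is therefore an open immersion. This defines the birational map of Theorem \ref{thm:blowup}.

\subsection{Recovering the sheaf}
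Fix a line bundle $N$ on $S$ such that $H^1(S,F\otimes N)=0$ for every semistable sheaf $F$ with Mukai vector $\vv$, and such that $m\coloneqq\chi(F\otimes N)$ is positive. Consider the exact functor
\[
\Psi\colon\Db(X)\to\Db(S),\qquad\Psi(G)\coloneqq Rq_{1*}(p^*G\otimes q_2^*N).
\]

\begin{Lem}\label{lem:inverse}
If $F$ is semistable with Mukai vector $\vv$, then $\Psi(\Phi(F))\cong F^{\oplus m}$.
\end{Lem}

\begin{proof}
The functor $(p_*Lq^*(-))^{\mathfrak S_2}$ is an equivalence from the $\mathfrak S_2$-equivariant derived category of $S\times S$ to $\Db(X)$. This is the McKay correspondence \cite{BKR,Hai}, in the form given in \cite{Kru}. Its inverse is its right adjoint. After forgetting the linearization, the latter is
\[
Rq_*p^!=Rq_*\bigl(p^*(-)\otimes\cO_Y(E)\bigr).
\]
We apply this to $F\boxtimes F$ twisted by the sign character. By Lemma \ref{lem:flat} we obtain $Rq_*p^*\Phi(F)\cong F\boxtimes F$, and the K\"unneth formula concludes the proof.
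\end{proof}

Let $\fM'_\omega\subset\fM_\omega$ be the Zariski open set of stable sheaves $G$ such that $\Psi(G)$ is a semistable sheaf. Applying $\Psi$ to \'etale local universal families, we get a morphism
\begin{equation}\label{eq:psi}
\psi\colon\fM'_\omega\to M_S(m\vv),\qquad\text{with }\psi(\Phi(F))=[F^{\oplus m}]\text{ for }F\in M^\circ.
\end{equation}

\subsection{The square of a direct sum}\label{sec:directsum}
The locus $\Sigma$ has dimension $2d+4$. Its general point is
\[
F_0=F_1\oplus F_2,
\]
where $F_i$ is a line bundle with $\chi(F_i)=-d$ on a smooth curve $C_i\in|H|$, and the curves $C_1,C_2$ meet transversally in $d$ points. We keep this notation from now on.

By Lemma \ref{lem:smoothcurve} we have
\begin{equation}\label{eq:three}
\Phi(F_0)=A_1\oplus A_2\oplus B,\qquad A_i\coloneqq F_i^{(2)},\quad B\coloneqq p_*(q_1^*F_1\otimes q_2^*F_2)\otimes\cO_X(\delta).
\end{equation}
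The sheaf $A_i$ is a line bundle on $Z_i\coloneqq\Sym^2C_i$. Since $C_1\times C_2$ is transversal to the diagonal, its schematic preimage in $Y$ is its blow-up in $d$ points. This surface maps birationally onto its image $Z_0\subset X$, so $B$ is a torsion-free sheaf of rank one on $Z_0$.

In particular $A_1,A_2,B$ are simple, and there are no non-zero morphisms between two different ones. The intersection $Z_1\cap Z_2$ is finite, while $Z_i\cap Z_0$ contains the $d$ curves
\[
W_{i,x}\coloneqq x+C_i,\qquad x\in C_1\cap C_2.
\]

\section{Numerical computations}\label{sec:numerical}
After rescaling, the polarization is $\omega=h-\varepsilon\delta$ with $\varepsilon>0$ rational. Its Beauville--Bogomolov square is positive, so
\begin{equation}\label{eq:eps}
\varepsilon^2<d/2.
\end{equation}
We write the Hilbert polynomial of a sheaf $G$ of dimension at most two as
\[
\tfrac12r(G)k^2+e(G)k+\chi(G),
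\]
and we define the additive function
\[
\deg G\coloneqq e(G)-\frac{e(\cO_Z)}{r(\cO_Z)}\,r(G).
\]
Set
\[
a\coloneqq\deg A_1=\deg A_2,\qquad b\coloneqq\sum_{x\in C_1\cap C_2}\omega\cdot W_{i,x}.
\]

\begin{Prop}\label{prop:numerics}
We have $|a|<b$. Moreover:
\begin{enumerate}
\item If $\varepsilon\le\frac12$, the reduced Hilbert polynomial of $A_i$ is strictly larger than that of $\cO_Z$.
\item If $\varepsilon>\frac12$, then $a<0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\Gamma\in|jH|$ be smooth, and let $w$ be the class of a curve $x+\Gamma$ on $\Sym^2\Gamma$. On this surface
\[
h\equiv jd\,w,\qquad w^2=w\cdot\delta=1,\qquad\delta^2=-\tfrac12j^2d,\qquad K\equiv jh-\delta.
\]
In particular $b=d(d-\varepsilon)$.

The line bundle $F_i$ has degree $-d/2$, so $c_1(A_i)\equiv-h/2$ on $Z_i$. Hence, both for $A_i$ and for $\cO_Z$, we have
\[
c_1-\tfrac12K\equiv-h+\tfrac12\delta=-\omega+\bigl(\tfrac12-\varepsilon\bigr)\delta.
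\]
By Riemann--Roch, in both cases $e=-r+(\frac12-\varepsilon)\,\delta\cdot\omega$. The intersection numbers are
\begin{align*}
r(A_i)&=d\bigl(d-2\varepsilon-\tfrac12\varepsilon^2\bigr),&(\delta\cdot\omega)_{Z_i}&=d\bigl(1+\tfrac12\varepsilon\bigr),\\
r(\cO_Z)&=2d\bigl(2d-2\varepsilon-\varepsilon^2\bigr),&(\delta\cdot\omega)_Z&=2d(1+\varepsilon).
\end{align*}
Substituting, we obtain
\begin{equation}\label{eq:a}
a=d\Bigl(\frac12-\varepsilon\Bigr)\,\frac{d+\frac12\varepsilon^2}{2d-2\varepsilon-\varepsilon^2}.
\end{equation}
The denominator is positive because $r(\cO_Z)>0$. This proves (2), and it proves (1) for $\varepsilon<\frac12$.

If $\varepsilon=\frac12$, we have to compare the constant terms. The formula $\chi(F^{(2)})=\frac12\chi(F)(\chi(F)+1)$ gives $\chi(A_i)=\frac12d(d-1)$ and $\chi(\cO_Z)=d(2d-1)$. Therefore
\[
\chi(A_i)r(\cO_Z)-\chi(\cO_Z)r(A_i)=d^2\Bigl((d-1)\bigl(2d-\tfrac54\bigr)-(2d-1)\bigl(d-\tfrac98\bigr)\Bigr)=\frac{d^2}8>0.
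\]

It remains to bound $a$. From $r(A_i)>0$ and \eqref{eq:eps} we get
\[
2d-2\varepsilon-\varepsilon^2>d-\tfrac12\varepsilon^2>\tfrac34d,\qquad d+\tfrac12\varepsilon^2<\tfrac54d.
\]
By \eqref{eq:a} it is enough to check that $\frac53|\varepsilon-\frac12|<d-\varepsilon$. If $\varepsilon<1$, the left hand side is smaller than $1$ and the right hand side is larger than $1$. If $\varepsilon\ge1$, then $d\ge4$ by \eqref{eq:eps}, as $d$ is even. The inequality then follows from $\frac83\varepsilon<\frac83\sqrt{d/2}\le d$.
\end{proof}

\section{Construction of the stable sheaves}\label{sec:construction}

\subsection{Ext groups}
We have a decomposition
\[
\Ext^1(F_0,F_0)=U_0\oplus U_+\oplus U_-,
\]
where
\[
U_0\coloneqq\Ext^1(F_1,F_1)\oplus\Ext^1(F_2,F_2),\quad U_+\coloneqq\Ext^1(F_1,F_2),\quad U_-\coloneqq\Ext^1(F_2,F_1).
\]
Serre duality gives a perfect pairing $\langle-,-\rangle$ between $U_+$ and $U_-$.

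By the local-to-global spectral sequence, each of $U_\pm$ is a direct sum of $d$ lines, indexed by the points $x\in C_1\cap C_2$. We write $\alpha_x$ and $\beta_x$ for the components of $\alpha\in U_+$ and $\beta\in U_-$. If $\alpha_x\ne0$, the extension defined by $\alpha$ is isomorphic to $\cO_{C_1\cup C_2}$ near $x$, and similarly for $\beta$. We say that the pair $(\alpha,\beta)$ is \emph{nowhere zero} if all the $\alpha_x$ and all the $\beta_x$ are non-zero.

By Lemma \ref{lem:flat}, $\Phi$ acts on first order deformations. This gives an $\Aut(F_0)$-equivariant linear map
\[
d\Phi\colon\Ext^1(F_0,F_0)\to\Ext^1(\Phi(F_0),\Phi(F_0)).
\]
An element $(\lambda_1,\lambda_2)\in\Aut(F_0)=(\C^*)^2$ acts on $A_1$, $B$, $A_2$ by $\lambda_1^2$, $\lambda_1\lambda_2$, $\lambda_2^2$. Comparing weights, we see that the components of $d\Phi$ between $B$ and the $A_i$ reduce to four linear maps
\begin{align*}
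e_1^+&\colon U_+\to\Ext^1(A_1,B),&e_2^+&\colon U_-\to\Ext^1(A_2,B),\\
e_1^-&\colon U_-\to\Ext^1(B,A_1),&e_2^-&\colon U_+\to\Ext^1(B,A_2).
\end{align*}

\begin{Defi}
For $\alpha\in U_+$ and $\beta\in U_-$ we let
\begin{gather*}
0\to B\to G^+(\alpha,\beta)\to A_1\oplus A_2\to0,\\
0\to A_1\oplus A_2\to G^-(\alpha,\beta)\to B\to0
\end{gather*}
be the extensions with classes $(e_1^+(\alpha),e_2^+(\beta))$ and $(e_1^-(\beta),e_2^-(\alpha))$. We set
\[
G(\alpha,\beta)\coloneqq\begin{cases}G^+(\alpha,\beta)&\text{if }\varepsilon\le\frac12,\\G^-(\alpha,\beta)&\text{if }\varepsilon>\frac12.\end{cases}
\]
\end{Defi}

These sheaves are pure. They have the same Mukai vector as $\Phi(F_0)$, which is $v(\cO_Z)$ because $F_0$ deforms to sheaves in $M^\circ$.

\begin{Lem}\label{lem:local}
The four maps $e_i^\pm$ are injective. If $(\alpha,\beta)$ is nowhere zero, then near a general point of $W_{i,x}$ the sheaf $G(\alpha,\beta)$ is a line bundle on the normal crossing surface $Z_i\cup Z_0$.
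\end{Lem}

\begin{proof}
By symmetry we may take $i=1$. Let $V\subset S$ be a small ball around $x\in C_1\cap C_2$, and let $V'\subset S$ be a small ball around a point of $C_1$, disjoint from $V$ and from $C_2$. Then $V\times V'$ is an open subset of $X$, on which $\Phi$ is given by $\cF\mapsto\cF|_V\boxtimes\cF|_{V'}$. In particular, on this open set
\[
A_1=F_1\boxtimes F_1,\qquad B=F_2\boxtimes F_1,\qquad A_2=0,
\]
and $d\Phi(\xi)=\xi\boxtimes\mathrm{id}+\mathrm{id}\boxtimes\xi$. The second term preserves the summands. Hence $e_1^+(\alpha)$ restricts to $\alpha_x\boxtimes\mathrm{id}$, and $e_1^-(\beta)$ restricts to $\beta_x\boxtimes\mathrm{id}$.

If the relevant component at $x$ is non-zero, the corresponding extension is $\cO_{C_1\cup C_2}\boxtimes\cO_{C_1}$. This sheaf has one generator, so the extension is not split. Both assertions follow.
\end{proof}

\begin{Lem}\label{lem:hom}
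Assume that $\alpha,\beta,\alpha',\beta'$ are non-zero. There is a non-zero morphism $G(\alpha,\beta)\to G(\alpha',\beta')$ if and only if $[\alpha]=[\alpha']$ in $\P(U_+)$ and $[\beta]=[\beta']$ in $\P(U_-)$. In this case the two sheaves are isomorphic.
\end{Lem}

\begin{proof}
We treat $G^+$, the other case being identical. There are no non-zero morphisms between different summands of \eqref{eq:three}. So a morphism preserves $B$, and it is determined by the scalars $\mu_0,\mu_1,\mu_2$ that it induces on $B,A_1,A_2$. A triple of scalars occurs if and only if
\[
\mu_0e_1^+(\alpha)=\mu_1e_1^+(\alpha')\quad\text{and}\quad\mu_0e_2^+(\beta)=\mu_2e_2^+(\beta').
\]
By Lemma \ref{lem:local} this means $\mu_0\alpha=\mu_1\alpha'$ and $\mu_0\beta=\mu_2\beta'$. If one of the scalars is non-zero, then all of them are.
\end{proof}

\subsection{Proof of stability}

\begin{Prop}\label{prop:stable}
If $(\alpha,\beta)$ is nowhere zero, then $G=G(\alpha,\beta)$ is Gieseker stable with respect to $\omega$.
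\end{Prop}

\begin{proof}
For $i=1,2$, let $K_i\subset G$ be the largest subsheaf supported on $Z_i$, and let $Q_i$ be the pure quotient of $G$ with support $Z_i$. Define $K_{12}$ and $Q_{12}$ in the same way for $Z_1\cup Z_2$.

The sheaf $G$ has length one at the generic point of each of the three components of its support. Hence it has exactly six non-trivial saturated subsheaves: the sheaves $K_1,K_2,K_{12}$, and the kernels of the projections to $Q_1,Q_2,Q_{12}$. Since $Z_1\cap Z_2$ is finite, we have
\[
\deg K_{12}=\deg K_1+\deg K_2,\qquad\deg Q_{12}=\deg Q_1+\deg Q_2.
\]
The natural map $K_i\to Q_i$ is injective with one-dimensional cokernel. By Lemma \ref{lem:local} the support of the cokernel contains all the curves $W_{i,x}$. Thus
\[
\deg Q_i-\deg K_i\ge b.
\]
Recall that $\deg G=0$. We now apply Proposition \ref{prop:numerics}.

\medskip
\noindent\textbf{Case 1.} Assume $\varepsilon\le\frac12$. Then $Q_i=A_i$ and $Q_{12}=A_1\oplus A_2$, and these quotients have a larger reduced Hilbert polynomial than $G$. Moreover $\deg K_i\le a-b<0$, so $K_1,K_2,K_{12}$ do not destabilize.

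\medskip
\noindent\textbf{Case 2.} Assume $\varepsilon>\frac12$. Then $K_i=A_i$ has degree $a<0$, and $\deg Q_i\ge a+b>0$. So $K_1,K_2,K_{12}$ have negative degree, and $Q_1,Q_2,Q_{12}$ have positive degree.
\end{proof}

\section{Semistable reduction}\label{sec:reduction}

\subsection{Review: the blow-up of $M$}\label{sec:review}
We recall the local structure of $M$ at $[F_0]$ from \cite{OG}; see also \cite{LS,KLS}. The sheaf $F_0$ has an $\Aut(F_0)$-equivariant versal family $\cF$ over a germ
\[
\Def(F_0)=\{\kappa=0\}\subset U_0\oplus U_+\oplus U_-.
\]
The group $\Aut(F_0)/\C^*\cong\C^*$ acts with weights $0,1,-1$, and the germ of $M$ at $[F_0]$ is $\Def(F_0)/\!/\C^*$. The Kuranishi map $\kappa$ takes values in the traceless part of $\Ext^2(F_0,F_0)$, which is a line. It is invariant, and its quadratic term is $(u,\alpha,\beta)\mapsto\langle\alpha,\beta\rangle$.

The sheaves $F_1$ and $F_2$ are unobstructed, so $\kappa$ vanishes on $U_0$. Being invariant, it can be written as $\sum\kappa_{jk}\alpha_j\beta_k$, where $(\kappa_{jk})$ is a matrix of invariant functions which is invertible at the origin. After an equivariant change of coordinates, tangent to the identity, we may therefore assume that $\kappa=\langle\alpha,\beta\rangle$.

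It follows that $M$ is locally the product of $U_0$ with the affine cone over
\[
\Fl\coloneqq\{([\alpha],[\beta]):\langle\alpha,\beta\rangle=0\}\subset\P(U_+)\times\P(U_-)
\]
in the Segre embedding. Thus $\wt M$ is locally the product of $U_0$ with the total space of $\cO_{\Fl}(-1,-1)$. In particular it is smooth there, and $\wt\Sigma$ corresponds to $U_0\times\Fl$.

\begin{Lem}\label{lem:discrepancy}
Let $\sigma$ be Mukai's symplectic form on the stable locus of $M$. The form $\sigma^{2d+1}$ vanishes to order $d-2$ along $\wt\Sigma$.
\end{Lem}

\begin{proof}
Let $k$ be its order along $\wt\Sigma$. In the local model the form has no other zeros or poles, so adjunction gives $K_{\Fl}=\cO_{\Fl}(-k-1,-k-1)$. On the other hand, $\Fl$ is a divisor of type $(1,1)$ in $\P^{d-1}\times\P^{d-1}$, so $K_{\Fl}=\cO_{\Fl}(1-d,1-d)$.
\end{proof}

\subsection{The elementary modification}
Let
\[
R\coloneqq\{(\alpha,\beta)\in U_+\times U_-:\alpha\ne0,\ \beta\ne0,\ \langle\alpha,\beta\rangle=0\},
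\]
and let $T$ be a small neighborhood of $\{0\}\times R\times\{0\}$ in the manifold $U_0\times R\times\C$. Consider the map
\[
T\to\Def(F_0),\qquad(u,\alpha,\beta,t)\mapsto(u,t\alpha,t\beta),
\]
and denote by $\cF_T$ the pullback of $\cF$. The induced map to $M$ lifts to
\[
\pi\colon T\to\wt M,\qquad(u,\alpha,\beta,t)\mapsto\bigl(u,[\alpha],[\beta],t^2\,\alpha\otimes\beta\bigr).
\]
If we restrict $(\alpha,\beta)$ to a local section of $R\to\Fl$, then $\pi$ becomes the double cover $s=t^2$ of a chart of $\wt M$, where $s$ is an equation of $\wt\Sigma$.

\begin{Prop}\label{prop:family}
There is a flat family $\cG$ of sheaves on $X$ over $T$ which coincides with $\Phi(\cF_T)$ for $t\ne0$, and whose fiber over $(0,\alpha,\beta,0)$ is $G(\alpha,\beta)$.
\end{Prop}

\begin{proof}
Set $\cH\coloneqq\Phi(\cF_T)$ and $T_0\coloneqq\{t=0\}$. The divisor $T_0$ maps to the fixed locus in $\Def(F_0)$, so over it $\cF_T$ splits into deformations of $F_1$ and $F_2$. Accordingly \eqref{eq:three} extends to a decomposition
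\[
\cH|_{X\times T_0}=\cA_1\oplus\cA_2\oplus\cB.
\]
Put $\cQ\coloneqq\cB$ if $\varepsilon\le\frac12$, and $\cQ\coloneqq\cA_1\oplus\cA_2$ otherwise. We define
\[
\cG\coloneqq\Ker(\cH\to\cQ).
\]
The sheaf $\cQ$ is flat over the Cartier divisor $T_0$. Hence $\cG$ is flat over $T$, and its formation commutes with restriction to the arc $t\mapsto(0,\alpha,\beta,t)$.

Restrict to this arc, and write $\Phi(F_0)=K\oplus Q$, where $Q$ is the fiber of $\cQ$. The central fiber of $\cG$ is the preimage of $K$ in $\cH/t^2\cH$, divided by $tK$. So it is the extension of $K$ by $Q$ whose class is the $\Ext^1(K,Q)$-component of the Kodaira--Spencer class of $\cH$. The latter class is $d\Phi(0,\alpha,\beta)$, so we recover the definition of $G(\alpha,\beta)$.
\end{proof}

\section{The moduli space}\label{sec:moduli}

\subsection{The closure along the exceptional divisor}
Let $z=([\alpha],[\beta])\in\wt\Sigma$ be a point over $[F_0]$ with $(\alpha,\beta)$ nowhere zero. A general point of $\wt\Sigma$ is of this form, because $\Fl$ is irreducible and dominates both $\P(U_+)$ and $\P(U_-)$.

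By Propositions \ref{prop:stable} and \ref{prop:family}, the family $\cG$ defines a map to $\fM_\omega$ from a neighborhood of $(0,\alpha,\beta,0)$. This map is invariant under $t\mapsto-t$, which is induced by $-1\in\C^*$. Hence we obtain a holomorphic map
\[
\varphi\colon\Omega\to\fM_\omega
\]
on a neighborhood $\Omega\subset\wt M$ of $z$, with $\varphi(z)=[G(\alpha,\beta)]$. It agrees with \eqref{eq:open} on the dense subset $\Omega\cap M^\circ$, so it takes values in $\fP_\omega$.

By Lemma \ref{lem:inverse}, the objects $\Psi(A_1)$, $\Psi(A_2)$, $\Psi(B)$ are direct summands of $F_0^{\oplus m}$. Thus $\Psi(G(\alpha,\beta))$ is a semistable sheaf, that is, $\varphi(z)\in\fM'_\omega$. After shrinking $\Omega$, continuity and \eqref{eq:psi} give
\begin{equation}\label{eq:psiphi}
\psi(\varphi(y))=[F^{\oplus m}]\quad\text{for every }y\in\Omega\text{ lying over }[F]\in M.
\end{equation}

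\begin{Lem}\label{lem:immersion}
For general $z\in\wt\Sigma$, the map $\varphi$ is an immersion at $z$.
\end{Lem}

\begin{proof}
By \eqref{eq:psiphi}, the point $\varphi(y)$ determines the image of $y$ in $M$. Together with Lemma \ref{lem:hom}, applied at the points of $\Sigma$ near $[F_0]$, this shows that $\varphi$ is injective on $\wt\Sigma\cap\Omega$. So for general $z$ the differential $d\varphi$ is injective on $T_z\wt\Sigma$. It remains to prove that its kernel is contained in $T_z\wt\Sigma$.

Let $\rho\colon\Omega\to|2H|$ be the map given by the Fitting support. By \eqref{eq:psiphi} the Fitting support of $\psi(\varphi(y))$ is $m\rho(y)$. The map $|2H|\to|2mH|$ sending $\Gamma$ to $m\Gamma$ is an immersion, hence
\[
\Ker d\varphi\subset\Ker d\rho.
\]

Fix $x\in C_1\cap C_2$. For a curve close to $C_1+C_2$, a local equation has a unique critical point near $x$. The critical value defines a holomorphic function $\tau$ on a neighborhood of $C_1+C_2$ in $|2H|$. It is well defined up to a unit, and $\tau\circ\rho$ vanishes on $\wt\Sigma$.

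We compute $\tau\circ\rho$ along the arc $t\mapsto(0,\alpha,\beta,t)$. Near $x$ the family $\cF_T$ is the cokernel of a matrix
\[
\begin{pmatrix}\zeta_1&tf\\tg&\zeta_2\end{pmatrix},
\]
where $\zeta_i$ reduces to an equation of $C_i$ for $t=0$. The values of $f$ and $g$ at $x$ for $t=0$ represent $\beta_x$ and $\alpha_x$, so $f$ and $g$ are units. We use $\zeta_1,\zeta_2$ as coordinates on $S$, depending on $t$. The critical value of the determinant $\zeta_1\zeta_2-t^2fg$ is then $t^2$ times a unit.

Since $s=t^2$, the differential of $\tau\circ\rho$ at $z$ is non-zero. Its kernel is therefore $T_z\wt\Sigma$, and it contains $\Ker d\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
By Lemma \ref{lem:immersion}, after shrinking $\Omega$, the map $\varphi$ identifies $\Omega$ with an analytic branch of $\fP_\omega$ at $\varphi(z)$. We show that there is no other branch. If there were one, it would contain an arc $\gamma$ which is not contained in $\varphi(\Omega)$, with $\gamma(0)=\varphi(z)$ and $\gamma(t)\in\Phi(M^\circ)$ for $t\ne0$.

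Since $\wt M$ is projective and birational to $\fP_\omega$, the punctured arc in $M^\circ$ extends to an arc $\wt\gamma$ in $\wt M$. Let $[F]\in M$ be the image of $\wt\gamma(0)$. By the continuity of $\psi$ at $\varphi(z)$ we have $[F^{\oplus m}]=[F_0^{\oplus m}]$. Comparing Jordan--H\"older factors, we find $[F]=[F_0]$. Thus $\wt\gamma(0)$ is a point $([\alpha'],[\beta'])$ of the fiber $\Fl$ over $[F_0]$.

After a base change of degree two, $\wt\gamma$ lifts to $T$. Pulling back $\cG$, we get a flat family with central fiber $G(\alpha',\beta')$, whose other fibers are the sheaves parametrized by $\gamma$. Pulling back a local universal family along $\gamma$, we get a flat family with the same fibers for $t\neq0$ and with central fiber $G(\alpha,\beta)$. By semicontinuity there is a non-zero morphism $G(\alpha,\beta)\to G(\alpha',\beta')$. Lemma \ref{lem:hom} gives $\wt\gamma(0)=z$. Hence $\gamma=\varphi\circ\wt\gamma$ near the origin, a contradiction.

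So the birational map $\wt M\dashrightarrow\fP_\omega$ is a local analytic isomorphism at $z$, and hence an isomorphism on a Zariski neighborhood of $z$. The sheaf $\varphi(z)$ is stable by Proposition \ref{prop:stable}.
\end{proof}

\subsection{Symplectic form}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D\subset\fP_\omega$ be the prime divisor corresponding to $\wt\Sigma$. Part (1) follows from Theorem \ref{thm:blowup}, because $\wt M$ is smooth at a general point of $\wt\Sigma$.

For (2), let $\eta$ be an algebraic symplectic form on $\Pic^0(\cZ/U)$. On $M^\circ$ we can write
\[
\Phi^*\eta^{2d+1}=f\cdot\sigma^{2d+1},
\]
where $f$ is an invertible regular function. The support map realizes $M^\circ$ as an abelian scheme over the locus of smooth curves in $|2H|$, so $f$ is pulled back from that locus. For $d\ge4$ the line bundle $2H$ is very ample \cite{SD}. Hence the singular curves form the dual variety of $S$, which is irreducible. An invertible regular function on the complement of an irreducible subvariety of a projective space is constant. So $f$ is a non-zero constant, and (2) follows from Theorem \ref{thm:blowup} and Lemma \ref{lem:discrepancy}.

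For (3), consider the restriction of $\psi$ to $\fP_\omega\cap\fM'_\omega$. The preimage of the locus $\{[F^{\oplus m}]:[F]\in\Sigma\}$ is disjoint from $\Phi(M^\circ)$, so it has dimension at most $4d+1$. For general $[F_0]\in\Sigma$, the fiber over $[F_0^{\oplus m}]$ thus has dimension at most
\[
(4d+1)-(2d+4)=2d-3.
\]
On the other hand, the condition $\langle\alpha,\beta\rangle=0$ was not used in Section \ref{sec:construction}. By Lemma \ref{lem:hom} and Proposition \ref{prop:stable}, the sheaves $G(\alpha,\beta)$ with $(\alpha,\beta)$ nowhere zero form an irreducible subset of $\fM'_\omega$ of dimension $2d-2$. It lies over $[F_0^{\oplus m}]$, so it is not contained in $\fP_\omega$, and it must be contained in another component of $\fM_\omega$. It contains the general points of $D$ over $[F_0]$. Hence a general point of $D$ lies in a component different from $\fP_\omega$. As $D$ is irreducible, one such component contains all of $D$.

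Finally, $\Pic^0(\cZ/U)$ and the general point of $D$ belong to the smooth locus of $\fP_\omega$, which is also an open subset of the normalization. An algebraic symplectic form on this locus would contradict (2), since $d-2>0$.
\end{proof}

\end{document}
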